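\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\br{\mathbb R}
\def\bc{\mathbb C}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}}
\def\tr{{\rm tr}}
\def\hor{{\rm hor}}
\def\fr{\mathfrak}

\begin{document}

\title[Linearization on bounded domains]{Linearization of non-Hermitian group actions on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simple Lie group of non-Hermitian type, the cycle spaces of flag domains all coincide with the Akhiezer-Gindikin domain (\cite{FH}, \cite{M1}). We show that the basic function theory of this domain is shared by every bounded domain on which a semisimple group $G$ without Hermitian factors acts (Theorem 1.2). Such a domain embeds holomorphically and equivariantly in a unitary representation of $G$, it carries an invariant strictly plurisubharmonic function, and its quotient by any discrete subgroup of $G$ is holomorphically separable. No pseudoconvexity, boundary regularity or extension of the action is assumed. Each of the three properties characterizes the groups without Hermitian factors. For arbitrary semisimple groups they hold outside an explicit analytic subset.
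\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected real semisimple Lie group with finite center, $K$ a maximal compact subgroup and $\fr{g}=\fr{k}\oplus\fr{m}$ the Cartan decomposition. A noncompact simple factor of $G$ is of Hermitian type if its maximal compact subalgebra has nonzero center, that is, if its symmetric space is a bounded symmetric domain. We say that $G$ is {\it of non-Hermitian type} if it has no such factor.

By the theorem of Borel and Koszul (\cite{B1}, \cite{Kos}), a group of non-Hermitian type is never transitive on a bounded domain of positive dimension. As a substitute, Akhiezer and Gindikin (\cite{AG}) introduced a $G$-invariant neighborhood $D/K_\bc$ of $G/K$ in its complexification. Burns, Halverscheid and Hind (\cite{BHH}) proved that it is Stein by constructing invariant strictly plurisubharmonic functions on it. Gindikin expected this domain to be universal among the Stein extensions of $G/K$ (\cite{G}, \cite{GM}). Matsuki (\cite{M1}) and Fels and Huckleberry (\cite{FH}) confirmed this for cycle spaces: if $G$ is simple and of non-Hermitian type, then the cycle space of every noncompact flag domain is $D$. For the remaining orbits on flag manifolds see \cite{M2} and \cite{M3}. Kr\"otz (\cite{Kr2}) showed for the same groups that $D/K_\bc$ is the largest invariant domain around $G/K$ on which the action is proper.

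These results concern domains in homogeneous spaces of the complexified group. But $G$ acts on many other bounded domains, for example on the tube over any invariant proper convex cone in a representation space, and on the domains constructed in \cite{Wi} and \cite{ST}. In general the complexified group does not act on any given ambient space. So one may ask how much of the picture is forced by the group alone.

\begin{problem}
Let $G$ be of non-Hermitian type and let $\Omega$ be an arbitrary bounded domain on which $G$ acts. Does $\Omega$ carry an invariant strictly plurisubharmonic function? Do its quotients by discrete subgroups of $G$ carry enough holomorphic functions?
\end{problem}

For compact groups one simply averages. For noncompact groups, bounded functions need not be integrable along the orbits, and the classical Poincar\'e series produce pluricanonical forms rather than functions. Bounded symmetric domains show that there is a real obstruction.

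Let $H^\infty(\Omega)$ denote the algebra of bounded holomorphic functions on a connected complex manifold $\Omega$. We call $\Omega$ {\it Carath\'eodory hyperbolic} if $H^\infty(\Omega)$ separates points and contains local coordinates at every point. Bounded domains in $\bc^n$ and relatively compact domains in Stein manifolds have this property. Throughout the paper, an action of $G$ means a smooth action by biholomorphic maps with finite kernel.

Our main result solves Problem 1.1.

\begin{theorem}
Let $G$ be of non-Hermitian type, acting on a Carath\'eodory hyperbolic manifold $\Omega$.

{\rm (i)} There is a $G$-equivariant injective holomorphic immersion $\Phi$ of $\Omega$ into a Hilbert space with a unitary action of $G$, namely a countable direct sum of copies of $L^2(G)$. If $\Omega$ is a bounded domain in $\bc^n$, then $\Phi$ can be taken to be a homeomorphism onto its image.

{\rm (ii)} $\Omega$ carries a real analytic $G$-invariant strictly plurisubharmonic function. It also carries a bounded continuous one.

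{\rm (iii)} For every discrete subgroup $\Gamma$ of $G$, the $\Gamma$-invariant holomorphic functions separate the $\Gamma$-orbits in $\Omega$. They give local coordinates at every point with trivial stabilizer.

Conversely, if $G$ has a factor of Hermitian type, then it acts on a bounded domain for which {\rm (i)}, {\rm (ii)} and {\rm (iii)} all fail.
\end{theorem}

Statement (ii) implies that no $G$-orbit contains a complex curve, which is the theorem of Borel and Koszul without the assumption of transitivity. It also gives the following rigidity, in which the monodromy need not be discrete.

\begin{corollary}
Let $G$ be of non-Hermitian type, acting on a Carath\'eodory hyperbolic manifold $\Omega$. Let $M$ be a connected complex manifold which is compact or quasi-projective, and let $\rho:\pi_1(M)\to G$ be a homomorphism. Then every $\rho$-equivariant holomorphic map $f$ from the universal cover of $M$ to $\Omega$ is constant.
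\end{corollary}

\begin{proof}
Let $\psi$ be the bounded function in Theorem 1.2 (ii). Then $\psi\circ f$ descends to a bounded plurisubharmonic function on $M$, so it is constant. Since $\psi$ is strictly plurisubharmonic, we get $df=0$.
\end{proof}

We call an invariant continuous function an {\it exhaustion modulo $G$} if each of its sublevel sets is contained in $GC$ for some compact set $C$.

\begin{corollary}
Let $G$ be of non-Hermitian type, acting on a Carath\'eodory hyperbolic manifold $\Omega$. Suppose that $\Omega$ has a plurisubharmonic exhaustion modulo $G$ (not necessarily strictly plurisubharmonic). Then $\Omega/\Gamma$ is a Stein manifold for every torsion-free discrete subgroup $\Gamma$ of $G$.
\end{corollary}

Theorem 1.2 rests on two results. The first of them holds for all semisimple groups. For $X\in\fr{g}$ put
$$(Xf)(z)={d\over dt}\Big|_{t=0}f((\exp tX)z).$$
By complex linearity every $X\in\fr{g}_\bc$ defines a holomorphic vector field on $\Omega$. Let $\fr{h}_z$ be the subalgebra of those $X\in\fr{g}_\bc$ whose vector field vanishes at $z$. Let $G_\bc$ denote the adjoint group of $\fr{g}_\bc$. We say that a parabolic subalgebra of $\fr{g}_\bc$ is {\it of real type} if it is $G_\bc$-conjugate to the complexification of a proper parabolic subalgebra of $\fr{g}$. The {\it horospherical locus} of $\Omega$ is the set $\Omega_\hor$ of points $z$ such that $\fr{h}_z$ contains the nilradical of a parabolic subalgebra of real type.

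Let $|g|$ denote the distance from $K$ to $gK$ in $G/K$. For $c>0$ let $\mathcal{I}_c$ be the ideal of all $F\in H^\infty(\Omega)$ such that
$$\sup_{g\in G,\ z\in C}e^{c|g|}|F(gz)|<\infty\qquad\mbox{for every compact }C\subset\Omega.$$

\begin{theorem}
Let $G$ be any connected semisimple group with finite center, acting on a Carath\'eodory hyperbolic manifold $\Omega$. Then $\Omega_\hor$ is a closed $G$-invariant analytic subset. For every $c>0$ and every $z\notin\Omega_\hor$ there is an $F\in\mathcal{I}_c$ with $F(z)\ne0$.
\end{theorem}

\begin{theorem}
In the situation of Theorem 1.5, if $G$ is of non-Hermitian type, then $\Omega_\hor$ is empty.
\end{theorem}

\begin{example}
Let $G=SL(2,\br)$ act diagonally on $\Omega_\pm=H_+\times H_\pm$, where $H_+$ and $H_-$ are the upper and lower half planes. Here $\Omega_-$ is the Akhiezer-Gindikin domain $D/K_\bc$. For a holomorphic function $f(z,w)$ we have $Xf=\tr(X\mu_f)$ with
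$$\mu_f={\partial f\over\partial z}N_z+{\partial f\over\partial w}N_w,\qquad N_z=\begin{pmatrix} z&-z^2\\ 1&-z\end{pmatrix}.$$
The polynomial $\det[W_1,W_2]$ vanishes whenever $W_1$ and $W_2$ lie in a common Borel subalgebra. Take $f_1=1/(z+i)$ and $f_2=1/(w\pm i)$, for which $\mu_{f_1}$ and $\mu_{f_2}$ are bounded. Since $\det[N_z,N_w]=-(z-w)^4$, we get
$$F=\det[\mu_{f_1},\mu_{f_2}]=-\left({z-w\over(z+i)(w\pm i)}\right)^4.$$
This function decays exponentially along the orbits, although $f_1$ and $f_2$ do not. It has no zeros on $\Omega_-$. On $\Omega_+$ it vanishes exactly on the diagonal, which is the horospherical locus. The diagonal is a complex orbit, so every decaying holomorphic function must vanish there. The proof of Theorem 1.5 is a general form of this computation.
\end{example}

Let us compare Theorem 1.2 with earlier work. Palais (\cite{P}) embedded proper $G$-spaces equivariantly in Hilbert spaces in the topological category. Heinzner (\cite{H1}) proved a holomorphic embedding theorem for compact groups acting on Stein spaces. For noncompact groups acting on bounded domains, the Bergman kernel gives an equivariant map to a {\it projective} Hilbert space (\cite{K1}), and Zaitsev (\cite{Z}) gave a criterion for finite-dimensional projective linearization of algebraic domains.

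Linear holomorphic embeddings were constructed by Kr\"otz (\cite{Kr1}) for bi-invariant Stein domains in complex Lie groups. Discrete quotients of such domains were studied by Achab, Betten and Kr\"otz (\cite{ABK}). Miebach (\cite{Mi}) proved holomorphic separability for quotients of bounded homogeneous domains by unipotent discrete groups. Invariant strictly plurisubharmonic functions are the input of Heinzner's minimum principle (\cite{H2}), which he applied to the extended future tube conjecture. As far as we know, for noncompact semisimple groups such functions had been constructed only on particular domains.

Several known ideas enter the proofs. The estimate in Section 2 is a quantitative form of the Mautner phenomenon, applied after G\aa rding smoothing. The passage from functions to subalgebras resembles the Gauss map of Nevo and Zimmer (\cite{NZ}). Proposition 3.1 is related to Wolf's theorem on holomorphic functions on flag domains (\cite{Wo}) and to the vanishing theorems of Liu and Shen (\cite{LS}). The use of Poincar\'e series in Section 5 is classical.

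The paper is arranged as follows. In Section 2 we construct decaying functions and prove Theorem 1.5. In Section 3 we prove a Liouville theorem on the group, and in Section 4 we deduce Theorem 1.6 from it by means of open orbits on the full flag manifold. Section 5 contains the proofs of Theorem 1.2 and Corollary 1.4, together with the version of Theorem 1.2 for arbitrary semisimple groups. Section 6 is an appendix on roots.

\begin{remark}
(i) It is not enough to assume that $\Omega$ is Stein and that the action is proper: the group $SL(2,\bc)$, acting on itself, has compact discrete quotients. The affine group of the line, acting transitively on $H_+$, shows that semisimplicity cannot simply be dropped either.

(ii) Two natural questions are not settled here. We do not prove that pseudoconvexity of $\Omega$ implies the hypothesis of Corollary 1.4. Nor do we prove that finite-dimensional representations suffice for a local form of Theorem 1.2 (i).
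\end{remark}

\section{Construction of decaying functions}

In this section we prove Theorem 1.5. If $G$ is compact, then $\Omega_\hor$ is empty and we can take $F=1$. So we assume that $G$ is noncompact.

Let $B$ be the Killing form of $\fr{g}_\bc$, $\theta$ the complex linear extension of the Cartan involution and $X\mapsto\overline{X}$ the conjugation with respect to $\fr{g}$. We use the $K$-invariant norm $\|X\|^2=-B(X,\theta\overline{X})$ on $\fr{g}_\bc$.

For a holomorphic function $f$ on $\Omega$, define a holomorphic map $\mu_f:\Omega\to\fr{g}_\bc$ by
$$B(\mu_f(z),X)=(Xf)(z)\qquad(X\in\fr{g}_\bc).$$
Since $g\exp tX=(\exp t\Ad(g)X)g$, we have
$$\mu_{f\circ g}(z)=\Ad(g)^{-1}\mu_f(gz).$$
The functions $f\circ g$ all have the same supremum norm. So by the Cauchy estimates, for every compact $C\subset\Omega$ there is a constant $M_C$ such that
\begin{equation}
\|\Ad(g)^{-1}\mu_f(gz)\|\le M_C\|f\|_\infty\qquad(g\in G,\ z\in C). \label{right}
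\end{equation}

We also want a bound for $\mu_f(gz)$ itself. Put
$$\mathcal{A}=\{f\in H^\infty(\Omega)\mid\mu_f\mbox{ is bounded on }\Omega\}.$$

\begin{lemma}
For every $z\in\Omega$, the space $\{\mu_f(z)\mid f\in\mathcal{A}\}$ is the orthogonal complement $\fr{h}_z^\perp$ of $\fr{h}_z$ with respect to $B$.
\end{lemma}

\begin{proof}
The differentials of bounded holomorphic functions fill the cotangent space at $z$. Hence $\{\mu_f(z)\mid f\in H^\infty(\Omega)\}=\fr{h}_z^\perp$. For $f\in H^\infty(\Omega)$ and $\chi\in C_c^\infty(G)$ put
$$f_\chi(z)=\int_G\chi(g)f(gz)\,dg.$$
As $G$ is unimodular, we have for $X\in\fr{g}$
$$f_\chi((\exp tX)z)=\int_G\chi(g\exp(-tX))f(gz)\,dg.$$
Differentiating in $t$, we see that $Xf_\chi$ is bounded on $\Omega$. Thus $f_\chi\in\mathcal{A}$. When $\chi$ runs through an approximate identity, $f_\chi$ tends to $f$ locally uniformly and so $\mu_{f_\chi}(z)\to\mu_f(z)$. The space in the lemma is therefore a dense linear subspace of the finite-dimensional space $\fr{h}_z^\perp$.
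\end{proof}

Take a maximal abelian subspace $\fr{a}$ of $\fr{m}$ and a positive system of restricted roots with set of simple roots $\Psi$. For $\alpha\in\Psi$, let $\fr{n}_\alpha$ be the sum of the complexified root spaces for the positive roots which involve $\alpha$. Then $\fr{q}_\alpha=\fr{n}_\alpha^\perp$ is the complexification of a maximal parabolic subalgebra of $\fr{g}$, and $\fr{n}_\alpha$ is its nilradical. Every parabolic subalgebra of real type is contained in a conjugate of some $\fr{q}_\alpha$. Hence
\begin{equation}
z\in\Omega_\hor\Longleftrightarrow\fr{h}_z^\perp\subset x\fr{q}_\alpha\mbox{ for some }x\in G_\bc\mbox{ and }\alpha\in\Psi. \label{hor}
\end{equation}

\begin{lemma}
There is an $\varepsilon>0$ with the following property. For every $g\in G$ there exist $k\in K$ and $\alpha\in\Psi$ such that
$${\rm dist}(W,\Ad(k)\fr{q}_\alpha)\le e^{-\varepsilon|g|}\,\|\Ad(g)^{-1}W\|\qquad\mbox{for all }W\in\fr{g}_\bc.$$
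\end{lemma}

\begin{proof}
Since $\Psi$ is a basis of $\fr{a}^*$, there is an $\varepsilon>0$ such that
$$\max_{\alpha\in\Psi}\alpha(Y)\ge\varepsilon|\exp Y|$$
for all $Y$ in the closed positive chamber. Write $g=k(\exp Y)k'$ with such a $Y$ and $k,k'\in K$, and take an $\alpha$ which attains the maximum.

Put $W'=\Ad(k)^{-1}W$. The distance from $W'$ to $\fr{q}_\alpha$ is the norm of its component in $\theta\fr{n}_\alpha$. This space is the orthogonal sum of the root spaces for $-\beta$, where $\beta$ is positive and involves $\alpha$. On such a root space $\Ad(\exp Y)^{-1}$ acts by the scalar $e^{\beta(Y)}\ge e^{\alpha(Y)}$. So we have
$$\|\Ad(g)^{-1}W\|=\|\Ad(\exp Y)^{-1}W'\|\ge e^{\varepsilon|g|}\,{\rm dist}(W',\fr{q}_\alpha).\qedhere$$
\end{proof}

Put $d=\dim\fr{g}$. Let $\mathcal{P}$ be the set of all $(W_1,\ldots,W_d)\in\fr{g}_\bc^d$ whose entries lie in a common subalgebra $x\fr{q}_\alpha$ with $x\in G_\bc$ and $\alpha\in\Psi$. For each $\alpha$ the conjugates of $\fr{q}_\alpha$ form a projective variety. Hence $\mathcal{P}$ is Zariski closed.

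\begin{proposition}
Let $p$ be a polynomial on $\fr{g}_\bc^d$ which vanishes on $\mathcal{P}$, and let $f_1,\ldots,f_d\in\mathcal{A}$. Then
$$F=p(\mu_{f_1},\ldots,\mu_{f_d})$$
belongs to $\mathcal{I}_\varepsilon$, where $\varepsilon$ is as in Lemma 2.2.
\end{proposition}

\begin{proof}
Take $R$ such that $\|\mu_{f_j}\|\le R$ on $\Omega$ for all $j$. Then $F$ is holomorphic and bounded. Let $C\subset\Omega$ be compact, $z\in C$ and $g\in G$. Choose $k$ and $\alpha$ for $g$ by Lemma 2.2. Put $W_j=\mu_{f_j}(gz)$ and let $W'_j$ be the orthogonal projection of $W_j$ to $\Ad(k)\fr{q}_\alpha$. By (\ref{right}) we have
$$\|W'_j\|\le\|W_j\|\le R,\qquad\|W_j-W'_j\|\le M_C\|f_j\|_\infty e^{-\varepsilon|g|}.$$
Since $(W'_1,\ldots,W'_d)\in\mathcal{P}$, we have $p(W'_1,\ldots,W'_d)=0$. Let $L$ be a Lipschitz constant for $p$ on the set where all entries have norm at most $R$. Then
$$|F(gz)|\le L\sum_j\|W_j-W'_j\|\le LM_C\Big(\sum_j\|f_j\|_\infty\Big)e^{-\varepsilon|g|}.\qedhere$$
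\end{proof}

\noindent{\it Proof of Theorem 1.5}. By (\ref{hor}) the functions $F$ in Proposition 2.3 vanish on $\Omega_\hor$. Suppose that $z\notin\Omega_\hor$. By Lemma 2.1 we can choose $f_1,\ldots,f_d\in\mathcal{A}$ so that the vectors $\mu_{f_j}(z)$ span $\fr{h}_z^\perp$. By (\ref{hor}) their $d$-tuple does not lie in $\mathcal{P}$. Since $\mathcal{P}$ is Zariski closed, some polynomial $p$ vanishes on $\mathcal{P}$ but not at this $d$-tuple. The corresponding $F$ satisfies $F(z)\ne0$, and $F^n\in\mathcal{I}_c$ as soon as $n\varepsilon\ge c$.

We have also shown that $\Omega_\hor$ is the common zero set of a family of holomorphic functions. It is invariant because $\fr{h}_{gz}=\Ad(g)\fr{h}_z$. \hfill$\square$

\section{Bounded functions annihilated by a nilradical}

In this section $G$ is simple, noncompact and of non-Hermitian type, so that $\fr{k}$ is semisimple. We assume that $\fr{k}$ contains a Cartan subalgebra $\fr{t}$ of $\fr{g}$, and we put $T=\exp\fr{t}$. Let $\Delta$ be the root system of $(\fr{g}_\bc,\fr{t}_\bc)$. A root $\gamma$ is called compact if $\fr{g}_\gamma\subset\fr{k}_\bc$ and noncompact if $\fr{g}_\gamma\subset\fr{m}_\bc$. Fix a nonzero $Y_0\in i\fr{t}$ and put
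$$\Delta(\fr{n})=\{\gamma\in\Delta\mid\gamma(Y_0)>0\},\qquad\fr{n}=\bigoplus_{\gamma\in\Delta(\fr{n})}\fr{g}_\gamma.$$

Let $R$ denote the action of the enveloping algebra $U(\fr{g}_\bc)$ on $C^\infty(G)$ by left invariant differential operators. Let $\mathcal{B}$ be the space of $\varphi\in C^\infty(G)$ such that $R(u)\varphi$ is bounded for every $u\in U(\fr{g}_\bc)$. Put
$$\mathcal{B}^{\fr{n}}=\{\varphi\in\mathcal{B}\mid R(E)\varphi=0\mbox{ for all }E\in\fr{n}\}.$$

\begin{proposition}
Every function in $\mathcal{B}^{\fr{n}}$ is constant.
\end{proposition}

We say that $\varphi$ has weight $\lambda\in i\fr{t}^*$ if $R(Y)\varphi=\lambda(Y)\varphi$ for all $Y\in\fr{t}$.

\begin{lemma}
Suppose that $\mathcal{B}^{\fr{n}}$ contains a nonzero function $\varphi$ of weight $\lambda$. Then $(\lambda,\gamma)\ge0$ for compact $\gamma\in\Delta(\fr{n})$, and $(\lambda,\gamma)\le0$ for noncompact $\gamma\in\Delta(\fr{n})$.
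\end{lemma}

\begin{proof}
Take a sequence $g_j\in G$ with $|\varphi(g_j)|\to\sup|\varphi|$. The derivatives of each order of the left translates $g\mapsto\varphi(g_jg)$ are locally bounded, uniformly in $j$. So a subsequence converges locally uniformly with all derivatives. The limit lies in $\mathcal{B}^{\fr{n}}$ and has weight $\lambda$. Replacing $\varphi$ by this limit, we may assume that $|\varphi|$ attains its positive maximum at the identity $e$.

Let $\gamma\in\Delta(\fr{n})$ and $0\ne E\in\fr{g}_\gamma$. Then $\overline{E}\in\fr{g}_{-\gamma}$ and $[E,\overline{E}]\in i\fr{t}$. From $R(E)\varphi=0$ we get
$$R(\overline{E})\overline{\varphi}=0,\qquad R(E)R(\overline{E})\varphi=\lambda([E,\overline{E}])\varphi.$$
Hence
\begin{equation}
R(E)R(\overline{E})|\varphi|^2=|R(\overline{E})\varphi|^2+\lambda([E,\overline{E}])|\varphi|^2. \label{max}
\end{equation}
Write $E=X+iX'$ with $X,X'\in\fr{g}$. Then
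$$R(E)R(\overline{E})=R(X)^2+R(X')^2-iR([X,X']).$$
So the left hand side of (\ref{max}) is nonpositive at the maximum point $e$. It follows that
$$0\ge\lambda([E,\overline{E}])=B(E,\overline{E})\,(\lambda,\gamma).$$
The number $B(E,\overline{E})$ is negative for compact $\gamma$ and positive for noncompact $\gamma$. This proves the lemma.
\end{proof}

\noindent{\it Proof of Proposition 3.1}. Let $\lambda$ be as in Lemma 3.2. By Lemma 6.2 there are positive numbers $a_\gamma$ such that
$$\sum_{\gamma\in\Delta(\fr{n})\ {\rm noncompact}}a_\gamma(\lambda,\gamma)=\sum_{\gamma\in\Delta(\fr{n})\ {\rm compact}}a_\gamma(\lambda,\gamma).$$
Every term on the left is nonpositive and every term on the right is nonnegative. So all the terms vanish. Since $\Delta(\fr{n})$ spans $i\fr{t}^*$ by Lemma 6.1, we have $\lambda=0$.

Now let $\varphi\in\mathcal{B}^{\fr{n}}$ be arbitrary. Since $T$ is compact and normalizes $\fr{n}$, the Fourier components
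$$\varphi_\lambda(g)=\int_T\varphi(gt)e^{-\lambda}(t)\,dt$$
lie in $\mathcal{B}^{\fr{n}}$. They vanish for $\lambda\ne0$ by the above. Hence $R(\fr{t}_\bc)\varphi=0$.

We show that $R(\fr{g}_\delta)\varphi=0$ for every root $\delta$, by descending induction on $\delta(Y_0)$. If $\delta(Y_0)>0$, this is the assumption on $\varphi$. Otherwise let $E\in\fr{g}_\delta$, and let $E'\in\fr{n}$ be a root vector. Then $[E',E]$ lies in $\fr{t}_\bc$ or in a root space with a larger value at $Y_0$. Therefore
$$R(E')R(E)\varphi=R(E)R(E')\varphi+R([E',E])\varphi=0.$$
So $R(E)\varphi$ lies in $\mathcal{B}^{\fr{n}}$. It has weight $\delta\ne0$, and hence it vanishes. Thus $R(\fr{g}_\bc)\varphi=0$ and $\varphi$ is constant. \hfill$\square$

\section{Proof of Theorem 1.6}

We use the following standard fact (\cite{K2} Chapter V, Theorem 2.1). The automorphism group of a Kobayashi hyperbolic manifold is a Lie group, and its isotropy subgroups are compact. This applies to $\Omega$, because the Kobayashi pseudodistance dominates the Carath\'eodory distance.

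\begin{lemma}
If $X\in\fr{g}$ is nilpotent and its vector field vanishes at some point of $\Omega$, then $X=0$.
\end{lemma}

\begin{proof}
The action has finite kernel, so $\fr{g}$ is a subalgebra of the Lie algebra of ${\rm Aut}(\Omega)$. The automorphisms $\exp tX$ lie in a compact isotropy group. Hence the operators $e^{t\,\ad X}$ on $\fr{g}$ are bounded for $t\in\br$. They depend polynomially on $t$, and therefore $\ad X=0$.
\end{proof}

Suppose that $G$ is of non-Hermitian type and that $z\in\Omega_\hor$. We will reach a contradiction. By (\ref{hor}), $\fr{h}_z$ contains a conjugate of some $\fr{n}_\alpha$. This conjugate lies in the complexification of one noncompact simple ideal of $\fr{g}$. Replacing $G$ by the corresponding simple factor, we may assume that $G$ is simple and noncompact, and that
\begin{equation}
\fr{n}\subset\fr{h}_z \label{nz}
\end{equation}
for the nilradical $\fr{n}$ of a proper parabolic subalgebra $\fr{q}$ of $\fr{g}_\bc$.

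First we move $\fr{q}$ into general position. For small $X\in\fr{g}_\bc$, the flow of the holomorphic vector field $X$ starting at $z$ exists up to time one. Its end point $z'$ satisfies
$$\fr{h}_{z'}=e^{\ad X}\fr{h}_z.$$
So we may replace $\fr{q}$ by any sufficiently near $G_\bc$-conjugate, if we move $z$ accordingly. There are finitely many $G$-orbits on the full flag manifold of $G_\bc$ (\cite{Wo}), so the union of the open orbits is dense. Hence we may assume that $\fr{q}$ contains a Borel subalgebra $\fr{b}$ whose $G$-orbit is open.

Openness means that $\fr{g}+\fr{b}=\fr{g}_\bc$. Counting dimensions, we see that $\dim_\bc(\fr{b}\cap\overline{\fr{b}})$ equals the rank of $\fr{g}_\bc$. So $\fr{b}$ and $\overline{\fr{b}}$ are opposite, and $\fr{b}\cap\overline{\fr{b}}=\fr{j}_\bc$ for a Cartan subalgebra $\fr{j}$ of $\fr{g}$. The conjugation $\gamma\mapsto\overline{\gamma}$ interchanges the positive and the negative roots of $\fr{j}_\bc$. In particular
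\begin{equation}
\mbox{no root $\gamma$ satisfies $\overline{\gamma}=\gamma$.} \label{noreal}
\end{equation}

For $f\in H^\infty(\Omega)$ put $\varphi_f(g)=f(gz)$. For $u\in U(\fr{g}_\bc)$, the value $R(u)\varphi_f(g)$ is obtained by applying a fixed holomorphic differential operator to $f\circ g$ at $z$. By the Cauchy estimates it is bounded in $g$. Moreover (\ref{nz}) gives
\begin{equation}
R(E)\varphi_f(g)=(E(f\circ g))(z)=0\qquad(E\in\fr{n}). \label{CR}
\end{equation}

Next we show that every root $\gamma$ in $\fr{n}$ is imaginary, that is, $\overline{\gamma}=-\gamma$. Suppose not, and take $0\ne E\in\fr{g}_\gamma$. By (\ref{noreal}) the nonzero linear form $\gamma+\overline{\gamma}$ is not a root. Hence $[E,\overline{E}]=0$. Write $E=X+iX'$ with $X,X'\in\fr{g}$. Then $X$ and $X'$ commute, and $X=(E+\overline{E})/2$ is nonzero and nilpotent. By (\ref{CR}) the function
$$s+it\mapsto f(\exp(sX+tX')z)$$
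satisfies the Cauchy-Riemann equation on $\bc$. It is bounded, so it is constant. Since $H^\infty(\Omega)$ separates points, $\exp sX$ fixes $z$ for all $s$. This contradicts Lemma 4.1.

By Lemma 6.1 we may now choose $K$ so that $\fr{j}\subset\fr{k}$. Since $\fr{q}\supset\fr{j}_\bc$, its nilradical $\fr{n}$ is of the form considered in Section 3 with $\fr{t}=\fr{j}$. We have seen that $\varphi_f\in\mathcal{B}^{\fr{n}}$. So $\varphi_f$ is constant by Proposition 3.1. This holds for every $f\in H^\infty(\Omega)$, and therefore $G$ fixes $z$. But $\fr{g}$ is noncompact and contains nonzero nilpotent elements. This again contradicts Lemma 4.1, and Theorem 1.6 is proved. \hfill$\square$

\section{Proof of Theorem 1.2}

In view of Theorem 1.6, the direct part of Theorem 1.2 is contained in the following result. Here $G$ may have factors of Hermitian type. Put $\Omega'=\Omega-\Omega_\hor$.

\begin{theorem}
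Let $G$ be a connected semisimple group with finite center, acting on a Carath\'eodory hyperbolic manifold $\Omega$.

{\rm (i)} There is an equivariant holomorphic map $\Phi$ from $\Omega$ to a countable direct sum of copies of $L^2(G)$ which is an injective immersion on $\Omega'$. If $\Omega$ is a bounded domain in $\bc^n$, then $\Phi$ can be taken to map $\Omega'$ homeomorphically onto its image.

{\rm (ii)} There are $G$-invariant plurisubharmonic functions $\phi$ and $\psi$ on $\Omega$ which are strictly plurisubharmonic on $\Omega'$, with $\phi$ real analytic and $\psi$ bounded and continuous.

{\rm (iii)} Let $\Gamma$ be a discrete subgroup of $G$ and let $z\in\Omega'$. Then the $\Gamma$-invariant holomorphic functions on $\Omega$ separate $z$ from every point outside $\Gamma z$. They give local coordinates at $z$ if the stabilizer $\Gamma_z$ is trivial.
\end{theorem}

\begin{proof}
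The volume of balls in $G/K$ grows at most exponentially. So we can fix $c>0$ such that
$$\int_Ge^{-c|g|}\,dg<\infty.$$
Comparing with the integral over disjoint translates of a small neighborhood of $e$, we also have $\sum_{\gamma\in\Gamma}e^{-c|\gamma|}<\infty$ for every discrete subgroup $\Gamma$.

By Theorem 1.5 the ideal $\mathcal{I}_c$ has no common zero on $\Omega'$. Multiplying by suitable elements of $H^\infty(\Omega)$, we see that it also separates the points of $\Omega'$ and gives local coordinates there. The same is true for any countable subset $\{F_j\}$ of $\mathcal{I}_c$ which is dense for locally uniform convergence. If $\Omega$ is a bounded domain with coordinates $w_1,\ldots,w_n$, we enlarge this set so that it is stable under multiplication by the $w_k$.

Take an exhaustion of $\Omega$ by compact sets $C_1\subset C_2\subset\cdots$. After multiplying each $F_j$ by a small positive constant, we have
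$$\|F_j\|_\infty\le2^{-j},\qquad|F_j(gz)|\le2^{-j}e^{-c|g|}\quad(g\in G,\ z\in C_j).$$
The function
$$u=\sum_j|F_j|^2$$
is bounded, smooth and plurisubharmonic. On $\Omega'$ it is positive and strictly plurisubharmonic. For every compact $C$ there is a constant $N_C$ such that
\begin{equation}
u(gz)\le N_Ce^{-2c|g|}\qquad(g\in G,\ z\in C). \label{u}
\end{equation}

(i) Define $\Phi(z)=(\Phi_j(z))_j$ by
$$\Phi_j(z)(g)=F_j(g^{-1}z).$$
By (\ref{u}), $\Phi$ is a locally bounded map into $\bigoplus_jL^2(G)$. Its inner products with finitely supported sequences of functions in $C_c(G)$ are holomorphic, so $\Phi$ is holomorphic. It is equivariant for the left regular representation. The components of $\Phi(z)$ and of its derivatives in $z$ are continuous functions of $g$. Evaluating them at $g=e$, we see that $\Phi$ is an injective immersion on $\Omega'$.

Suppose that $\Omega$ is a bounded domain and that $\Phi(z_m)\to\Phi(z)$ with $z\in\Omega'$. Take $F=F_j$ with $F(z)\ne0$. Every subsequence has a further subsequence along which
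$$F(g^{-1}z_m)\to F(g^{-1}z),\qquad(w_kF)(g^{-1}z_m)\to(w_kF)(g^{-1}z)$$
for all $k$ and almost all $g$. Choose such a $g$ so near to $e$ that $F(g^{-1}z)\ne0$. Dividing, we get $g^{-1}z_m\to g^{-1}z$ along this subsequence. Hence $z_m\to z$.

(ii) Put
$$\phi(z)=\|\Phi(z)\|^2=\int_Gu(g^{-1}z)\,dg,\qquad\psi(z)=\sup_{g\in G}u(gz).$$
The function $\phi$ is invariant and real analytic, and its Levi form at a tangent vector $v$ is $\|d\Phi(v)\|^2$. So it has the required properties.

The function $\psi$ is invariant and bounded. By (\ref{u}) the family $\{u\circ g\mid g\in G\}$ is locally equicontinuous. Hence $\psi$ is continuous and plurisubharmonic. Let $C$ be a closed coordinate ball in $\Omega'$. Since $u$ has a positive minimum on $C$, it follows from (\ref{u}) that on $C$ the supremum may be taken over a compact set of elements $g$. For these $g$ the Levi forms of $u\circ g$ have a common positive lower bound on $C$, because $\Omega'$ is invariant. Therefore $\psi$ is strictly plurisubharmonic on $\Omega'$.

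(iii) Let $z'\notin\Gamma z$ and let $U$ be a compact neighborhood of $\{z,z'\}$. Take $F\in\mathcal{I}_c$ with $F(z)=1$. Then $\sum_\gamma\sup_U|F\circ\gamma|<\infty$. So the set
$$\Gamma_1=\{\gamma\in\Gamma\mid\sup_U|F\circ\gamma|>1/2\}$$
is finite, and it contains $\Gamma_z$. The algebra $H^\infty(\Omega)$ realizes arbitrary $1$-jets at finitely many points. Take $h\in H^\infty(\Omega)$ with a prescribed $1$-jet at $z$ and with zero $1$-jet at all the other points of $\Gamma_1z\cup\Gamma_1z'$. For $n\ge1$ the series
$$P_n=\sum_{\gamma\in\Gamma}(F^nh)\circ\gamma$$
converges locally uniformly to a $\Gamma$-invariant holomorphic function.

The sum over $\gamma\notin\Gamma_1$ is $O(2^{-n})$ uniformly on $U$. The terms with $\gamma\in\Gamma_1$ vanish at $z'$, and those with $\gamma\in\Gamma_1-\Gamma_z$ have zero $1$-jet at $z$. If we take $h(z)=1$, then
$$P_n(z)\to\#\Gamma_z,\qquad P_n(z')\to0.$$
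If $\Gamma_z$ is trivial and we take $h(z)=0$, then $dP_n(z)\to dh(z)$, which is an arbitrary covector. This proves (iii).
\end{proof}

It remains to prove the converse part of Theorem 1.2. Let $G_1$ be a simple factor of Hermitian type, with symmetric space $G_1/K_1$, and let $\fr{g}'$ be the sum of the other simple ideals of $\fr{g}$. The representation of $G$ on $\fr{g}'\oplus\fr{g}'^*$ is symplectic, so $G$ acts on the corresponding Siegel disc $\mathcal{S}$ (a point if $\fr{g}'=0$). The action of $G$ on the bounded domain
$$\Omega=G_1/K_1\times\mathcal{S}$$
has finite kernel. The complex submanifold $S=G_1/K_1\times\{{\rm point}\}$ is a $G_1$-orbit. Every invariant function is constant on $S$, so (ii) fails. Then (i) fails too, since $\|\Phi\|^2$ would be strictly plurisubharmonic. Finally $G_1$ has a cocompact discrete subgroup $\Gamma$ (\cite{B2}). By the maximum principle every $\Gamma$-invariant holomorphic function is constant on $S$. So (iii) fails, and the proof of Theorem 1.2 is complete. \hfill$\square$

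\bigskip
\noindent{\it Proof of Corollary 1.4}. We have $\Omega'=\Omega$, so $u>0$ everywhere. By (\ref{u}) the action of $G$ is proper, and $\Omega/\Gamma$ is a complex manifold. Put $\ell(g)=\min_{\gamma\in\Gamma}|\gamma g|$ and
$$r(z)={1\over\phi(z)}\int_G\ell(g)u(g^{-1}z)\,dg.$$
This function is nonnegative and $\Gamma$-invariant. For $x\in G$ we have
$$r(xz)-\ell(x)={1\over\phi(z)}\int_G(\ell(xg)-\ell(x))u(g^{-1}z)\,dg,$$
and $|\ell(xg)-\ell(x)|\le|g|$. By the Cauchy estimates, the derivatives of $u(g^{-1}z)$ in $z$ satisfy bounds of the form (\ref{u}). Hence $r$ is smooth, and $r\circ x-\ell(x)$ is bounded in $C^2$ on each compact set $C$, uniformly in $x$. In particular there is a constant $b_C$ such that
$$dd^cr\ge-b_C\,dd^c\phi\quad\mbox{on }GC.$$

Let $\psi_0$ be a plurisubharmonic exhaustion modulo $G$. Then so is $\sigma=\psi_0+\phi$. Let $\kappa$ be a smooth convex increasing function. On an open set where $\kappa'(\sigma)\ge b\ge0$ for a constant $b$, the function
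$$\kappa(\sigma)-b\phi=(\kappa(\sigma)-b\sigma)+b\psi_0$$
is plurisubharmonic. So if $\kappa'$ grows fast enough, then $r+\kappa(\sigma)$ is a continuous strictly plurisubharmonic function on $\Omega/\Gamma$.

On a sublevel set of this function, $\sigma$ and $r$ are bounded above. Its points are therefore of the form $xz$, with $z$ in a fixed compact set and with $\ell(x)$ bounded. Hence the sublevel sets are compact in $\Omega/\Gamma$. A complex manifold with a continuous strictly plurisubharmonic exhaustion is Stein (\cite{N}). \hfill$\square$

\section{Appendix}

In this appendix $\fr{g}$ is a noncompact simple real Lie algebra.

\bigskip
\noindent{\bf 6.1 Nilradicals with imaginary roots}

\begin{lemma}
Let $\fr{j}$ be a Cartan subalgebra of $\fr{g}$, and let $\fr{n}$ be the nilradical of a proper parabolic subalgebra of $\fr{g}_\bc$ containing $\fr{j}_\bc$. Suppose that all the roots in $\fr{n}$ are imaginary. Then these roots span $\fr{j}_\bc^*$, and $\fr{j}$ is contained in a maximal compact subalgebra of $\fr{g}$.
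\end{lemma}

\begin{proof}
By the assumption, $\overline{\fr{n}}$ is the opposite nilradical. So $\fr{g}_\bc=\fr{n}\oplus\fr{l}\oplus\overline{\fr{n}}$, where $\fr{l}$ is the Levi factor containing $\fr{j}_\bc$. The subalgebra generated by $\fr{n}$ and $\overline{\fr{n}}$ is normalized by $\fr{l}$, and hence it is a nonzero ideal. It is stable under conjugation, so it equals $\fr{g}_\bc$. An element of $\fr{j}_\bc$ annihilated by all the roots in $\fr{n}$ is therefore central, and so it is zero.

Thus the roots in $\fr{n}$ span $\fr{j}_\bc^*$, and every root is imaginary on $\fr{j}$. It follows that $e^{\ad\,\fr{j}}$ is relatively compact. Hence $\fr{j}$ lies in a maximal compact subalgebra.
\end{proof}

\bigskip
\noindent{\bf 6.2 A relation between compact and noncompact roots}

\bigskip
The following lemma is the only place where we use that $G$ is of non-Hermitian type. We keep the notation of Section 3.

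\begin{lemma}
Suppose that $\fr{k}$ is semisimple. Then there are positive numbers $a_\gamma$ for $\gamma\in\Delta(\fr{n})$ such that
$$\sum_{\gamma\in\Delta(\fr{n})\ {\rm noncompact}}a_\gamma\gamma=\sum_{\gamma\in\Delta(\fr{n})\ {\rm compact}}a_\gamma\gamma.$$
\end{lemma}

\begin{proof}
Write $\fr{k}=\fr{k}_1\oplus\cdots\oplus\fr{k}_m$ as a sum of simple ideals. The form $\tr_{\fr{m}}(\ad X\,\ad X')$ on $\fr{k}$ is invariant and negative semidefinite. It does not vanish on $\fr{k}_s$, since otherwise $\fr{k}_s$ would be an ideal of $\fr{g}$. Hence there are positive constants $c_s$ such that
$$\tr_{\fr{m}}(\ad X\,\ad X')=\sum_sc_s\,\tr_{\fr{k}_s}(\ad X\,\ad X')\qquad(X,X'\in\fr{k}).$$
Extend this identity to $\fr{k}_\bc$, and take $X=Y_0$ and $X'\in\fr{t}_\bc$. The roots vanishing at $Y_0$ contribute nothing, and $\gamma$ and $-\gamma$ contribute equally. So we get
$$\sum_{\gamma\in\Delta(\fr{n})\ {\rm noncompact}}\gamma(Y_0)\,\gamma=\sum_sc_s\sum_{\gamma\in\Delta(\fr{n}),\ \fr{g}_\gamma\subset(\fr{k}_s)_\bc}\gamma(Y_0)\,\gamma.$$
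Each compact root space lies in exactly one $(\fr{k}_s)_\bc$, and $\gamma(Y_0)>0$ for all $\gamma\in\Delta(\fr{n})$. This is the required relation.
\end{proof}

\end{document}
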